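\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\forces}{\Vdash}
\newcommand{\lbv}{[\![}
\newcommand{\rbv}{]\!]}
\newcommand{\rest}{{\restriction}}
\newcommand{\can}{2^{\omega}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\dbQ}{\dot{\mathbb Q}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\UM}{{\mathbb{UM}}}
\newcommand{\cB}{{\mathcal B}}
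\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\RO}{{\rm RO}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\lh}{{\rm lh}}

\begin{document}

\title[Compositions that stay sweet]{Compositions of forcing notions that stay sweet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Ros{\l}anowski--Shelah composition theorem for topologically
sweet forcing notions to strictly larger classes which still have ccc
amalgamations. We also prove a converse of the original theorem for all
Souslin ccc forcing notions.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
Shelah \cite{Sh:176} built a model in which all projective sets have the Baire
property by alternating amalgamations with compositions with the Universal
Meager forcing. The ccc survives these operations because {\em sweetness\/}
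does, and Stern \cite{St85} showed that the weaker {\em topological
sweetness\/} works as well. Ros{\l}anowski and Shelah
\cite[Theorem 4.2.4]{RoSh:672} then proved a general composition theorem:
\begin{enumerate}
\item[(RS)] {\em if\/ $\bP$ is topologically sweet and $\dbQ$ is forced to be
iterably sweet, then $\bP*\dbQ$ is topologically sweet.}
\end{enumerate}
Their later papers \cite{RoSh:856}, \cite{RoSh:845} study examples of iterably
sweet forcing notions, but we know of no subsequent improvement of (RS).
Problem 5.3 of \cite{RoSh:672} asks two questions. Can the hypothesis on $\dbQ$
in (RS) be weakened? Is there a pair of properties, weaker than topological and
iterable sweetness respectively, which satisfies the analogue of (RS), with the
first property implying the ccc and surviving amalgamations?

The answer to the second question is yes. Suppose that a real $\rho(p)$ can be
attached to each condition $p$ so that, whenever $\rho(p_n)\to\rho(p)$, the
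condition $p$ forces almost all $p_n$ into the generic filter. Then we call the
forcing {\em sequentially sweet}. If this holds after passing to a subsequence,
we call it {\em subsequentially sweet}.

\begin{thmA}
If\/ $\bP$ is subsequentially sweet and $\dbQ$ is forced to be sequentially
sweet, then $\bP*\dbQ$ is subsequentially sweet. Subsequential sweetness implies
the ccc and is preserved by amalgamations and countable direct limits. The
hypotheses on $\bP$ and on $\dbQ$ are both strictly weaker than those of\/
{\rm (RS)}.
\end{thmA}

The conclusion had to be weakened together with the hypotheses. For Souslin
forcing notions the answer to the first question is no, and the iterands that
preserve Stern's property are exactly the ones that have Shelah's. Below $\bD$
is the Hechler forcing, and all notions are taken up to forcing equivalence.

\begin{thmB}
Sweetness and iterable sweetness coincide, and they are preserved by
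compositions. If\/ $\bQ$ is any Souslin ccc forcing notion and $\bD*\dbQ$ is
topologically sweet, then $\bQ$ is sweet. Hence the following are equivalent
for a Souslin ccc forcing notion $\bQ$:
\begin{enumerate}
\item[(a)] in every forcing extension, $\bQ$ is sweet;
\item[(b)] in every forcing extension, $\bP*\dbQ$ is topologically sweet for
all topologically sweet $\bP$;
\item[(c)] in every forcing extension, $\bD*\dbQ$ is topologically sweet.
\end{enumerate}
\end{thmB}

The hypothesis on $\dbQ$ in Theorem A is also sharp, at least among
topologically sweet Souslin forcing notions.

\begin{thmC}
There is a sequentially sweet forcing notion $\bP$ with the following property.
If\/ $\bQ$ is Souslin ccc and topologically sweet, but not sequentially sweet,
then some amalgamation of two copies of\/ $\bP*\dbQ$ over the Cohen algebra
fails the ccc.
\end{thmC}

\subsection{The content of the paper}
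The first section introduces the new properties, compares them with the old ones
and proves Theorem A. Its example also answers \cite[Problem 5.6(2)]{RoSh:672}.
The second section contains the converse of (RS), and the third proves Theorem
C. What remains open is listed in the Epilogue.

Several ideas come from earlier work. The forcing with countable compact sets in
\ref{same} and the example in \ref{finrank} are modelled on the sw--closed
families and scattered trees of \cite[\S 1]{RoSh:856}. That paper also treats
the passage of topological sweetness to complete subforcings. Our use of Baire
category for bounded subsets of convergent sequences is suggested by the basic
orders of Solecki and Todorcevic \cite{SoTo04}. The third section combines the
splitting levels of Shelah \cite{Sh:176} and Raisonnier \cite{Ra84} with the
complementary Cohen names of \cite[\S 4]{RoSh:672}.

\subsection{Notation}
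In a forcing notion the stronger condition is the larger one. The Boolean order
of $\RO(\bP)$ is written $\sqsubseteq$, and conditions are identified with their
images in $\RO(\bP)$. The generic filter is $\Gamma$, and
$\liminf_{n\in X}b_n=\bigvee_N\bigwedge_{n\in X\setminus N}b_n$. The
$\alpha$-th Cantor--Bendixson derivative of a space $Y$ is $Y^{(\alpha)}$. For
$K\subseteq\can$ we put $K\rest m=\{x\rest m:x\in K\}$. The Cohen and Universal
Meager forcing notions are $\bC$ and $\UM$.

We recall three definitions.
\begin{enumerate}
\item {\em A model of sweetness\/} \cite{Sh:176} is a dense set
$\cD\subseteq\bP$ with equivalence relations $E_0\supseteq E_1\supseteq\dots$ on
$\cD$. Each $E_n$ has countably many classes, all directed, and:
\begin{enumerate}
\item[(s1)] if $p_i\,E_i\,p_\omega$ for all $i$, then each set
$\{p_i:n\le i\le\omega\}$ has an upper bound in $[p_\omega]_{E_n}$;
\item[(s2)] if $p\le q$ are in $\cD$ and $n<\omega$, then for some $k$ every
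member of $[p]_{E_k}$ has an extension in $[q]_{E_n}$.
\end{enumerate}
\item {\em A model of topological sweetness\/} \cite{St85} is a second countable
topology on $\bP$ in which the weakest condition is isolated, and such that if
$p_n\to p\le q$, then every neighbourhood of $q$ contains an upper bound of $q$
and of infinitely many $p_n$.
\item {\em A model of iterable sweetness\/} \cite{RoSh:672} is a countable basis
$\cB$ of a topology on $\bP$, closed under finite intersections. Each $U\in\cB$
is directed and downward closed, and a convergent sequence lying in $U$ together
with its limit is bounded in $U$, limit included.
\end{enumerate}
A forcing notion is called sweet (topologically sweet, iterably sweet) if it is
{\em equivalent\/} to one carrying the respective model. Sweet forcing notions
are topologically sweet, and $\bC,\bD,\UM$ are sweet. We also use the following
known facts.
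\begin{enumerate}
\item[(F1)] If $M$ is a meager subset of a product of $\omega$ finite discrete
spaces, then there are a point $\sigma$ and a partition of $\omega$ into finite
intervals such that no point agreeing with $\sigma$ on infinitely many of the
intervals is in $M$ \cite[2.2.4]{BaJu95}.
\item[(F2)] (Jalali-Naini, Talagrand; see \cite[\S 4.1]{BaJu95}.) If a proper
ideal on $\omega$ contains the finite sets and has the Baire property, then
$\omega$ can be partitioned into finite intervals so that no member of the ideal
includes infinitely many of them.
\item[(F3)] A Souslin ccc forcing notion $\bQ$ remains such in forcing
extensions, and its maximal antichains remain maximal
\cite[\S 3.6]{BaJu95}. So members of $\RO(\bQ)$ and their countable Boolean
combinations keep their meaning in extensions. If $\dbQ$ names the
reinterpretation of $\bQ$, then $\RO(\bQ)$ is a complete subalgebra of
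$\RO(\bP*\dbQ)$.
\end{enumerate}

\section{Three degrees of sweetness}

\subsection{Gauges}

\begin{definition}
{\em A gauge\/} on a forcing notion $\bP$ is a function $\rho:\bP\to\can$.
{\em A test\/} for $\rho$ is a function $f:K\to\bP$, where $K$ is a countable
compact metric space and $\rho\circ f$ is continuous. The gauge is
\begin{enumerate}
\item {\em subsequentially sweet\/} if, whenever $\rho(p_n)\to\rho(p)$, there is
an infinite $X\subseteq\omega$ such that
$p\forces(\forall^\infty n\in X)(p_n\in\Gamma)$;
\item {\em sequentially sweet\/} if one can always take $X=\omega$;
\item {\em compactly sweet\/} if for every test $f:K\to\bP$ it is forced that
$f^{-1}[\Gamma]$ is open in $K$.
\end{enumerate}
A forcing notion has one of these properties if it has such a gauge. The same
definitions apply to complete Boolean algebras.
\end{definition}

Clause (2) is clause (3) for $K=\omega+1$, so
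$(3)\Rightarrow(2)\Rightarrow(1)$. Countably many functions into $\can$ or into
countable discrete sets can be merged into one gauge. If $X$ works in (1), so
does every infinite $X'\subseteq^*X$. Hence a single $X$ can be chosen for
countably many convergent sequences at once.

\begin{lemma}
\label{basic}
\begin{enumerate}
\item Subsequentially sweet forcing notions are ccc, and sequentially sweet
algebras are $\sigma$--centered.
\item Each of the three properties holds for $\bP$ if and only if it holds for
$\RO(\bP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every uncountable set contains distinct conditions $p,p_0,p_1,\dots$ with
$\rho(p_n)\to\rho(p)$, and $p$ is then compatible with some $p_n$. Next let
$\rho$ be sequentially sweet and $p\ne{\bf 0}$. For some $m$ the set
$\{q:\rho(q)\rest m=\rho(p)\rest m\}$ is centered. Otherwise we could
concatenate finite counterexamples, one for each $m$, into a sequence violating
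the definition. There are only countably many such sets.

(2) A gauge on $\RO(\bP)$ induces one on $\bP$. Conversely, use the ccc to write
each nonzero $b$ as $\bigvee_{i<\omega}p_i(b)$ with $p_i(b)\in\bP$. Let the
gauge of $b$ record whether $b={\bf 0}$ and, if not, all the $\rho(p_i(b))$.
This works because $b\in\Gamma$ if and only if some $p_i(b)\in\Gamma$. In the
subsequential case choose one $X$ for all $i$.
\end{proof}

\begin{theorem}
\label{compose}
\begin{enumerate}
\item If\/ $\bP$ is subsequentially sweet and $\dbQ$ is forced to be
sequentially sweet, then $\bP*\dbQ$ is subsequentially sweet.
\item Sequential sweetness and compact sweetness are each preserved by
compositions.
\item All three properties are preserved by amalgamations and by direct limits
of countable chains of complete embeddings.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho$ be a gauge on $\RO(\bP)$ and $\dot\theta$ a name for a gauge on
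$\dbQ$, both of the kind assumed. Let the gauge of $(p,\dot q)$ record
$\rho(p)$ and the reals $\rho(b_w(\dot q))$, where
\[b_w(\dot q)=\lbv w\subseteq\dot\theta(\dot q)\rbv\qquad(w\in2^{<\omega}).\]

(1) Suppose the gauges of $(p_n,\dot q_n)$ converge to that of $(p,\dot q)$.
Choose one infinite $X$ such that $p\sqsubseteq\liminf_{n\in X}p_n$ and
$b_w(\dot q)\sqsubseteq\liminf_{n\in X}b_w(\dot q_n)$ for all $w$. Then $\bP$
forces that $\dot\theta(\dot q_n)$ converges to $\dot\theta(\dot q)$ along $X$.
So $(p,\dot q)$ forces $(p_n,\dot q_n)\in\Gamma$ for almost all $n\in X$.

(2) In the sequential case take $X=\omega$ above. In the compact case let
$z\mapsto(p_z,\dot q_z)$ be a test on $K$. In $\bV^\bP$ the space $K$ is still
compact, and the sets $\{z:p_z\in\Gamma\}$ and
$\{z:w\subseteq\dot\theta(\dot q_z)\}$ are open. Thus $z\mapsto\dot q_z$ is a
test there, and the conclusion follows.

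(3) In both cases the resulting algebra has complete subalgebras $\BB_i$
($i<\omega$) with the property in question, such that the nonzero elements
$b_0\wedge\dots\wedge b_l$, $b_i\in\BB_i$, are dense. (For an amalgamation these
are the two factors; see \cite[\S 7]{Sh:176}.) Fix one such representation for
each member of the dense set, and let the gauge record $l$ and the gauges of
$b_0,\dots,b_l$. The meet is in $\Gamma$ exactly when all the $b_i$ are, so this
gauge is as required.
\end{proof}

\subsection{The old flavours}

\begin{theorem}
\label{same}
A forcing notion is sweet if and only if it is iterably sweet, if and only if it
is compactly sweet.
\end{theorem}

\begin{proof}
Suppose first that $\bP$ carries a model of sweetness or of iterable sweetness.
In the former case let $\cB$ consist of all $E_n$--classes, and in the latter
put $\cD=\bP$. Let the gauge of $p\in\cD$ record which members of $\cB$ contain
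$p$, and let $f:K\to\cD$ be a test. We show, by induction on the
Cantor--Bendixson rank of $z\in K$, that
\begin{enumerate}
\item[$(\circ)$] if $f(z)\in U\in\cB$, then the values of $f$ on some
neighbourhood of $z$ have an upper bound in $U$.
\end{enumerate}
Let $U=U_0\supseteq U_1\supseteq\dots$ be a basis at $f(z)$ taken from $\cB$; if
$U=[f(z)]_{E_m}$, take $U_i=[f(z)]_{E_{m+i}}$. Choose a clopen basis
$K_0\supseteq K_1\supseteq\dots$ at $z$ such that $f[K_i]\subseteq U_i$ and all
other points of $K_0$ have smaller rank than $z$. By the inductive hypothesis,
compactness and directedness, $f[K_i\setminus K_{i+1}]$ has an upper bound
$r_i\in U_i$. By (s1), or by iterable sweetness, $f(z)$ and all the $r_i$ have
an upper bound in $U$. This proves $(\circ)$.

For every $q\ge f(z)$ in $\cD$ there is $U\in\cB$ containing $f(z)$ all of whose
members are compatible with $q$. In the sweet case this follows from (s2), and
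in the other case any $U$ containing $q$ will do. By $(\circ)$, some extension
of $q$ forces that $f^{-1}[\Gamma]$ includes a neighbourhood of $z$. So the
gauge is compactly sweet.

Conversely, let $\rho$ be a compactly sweet gauge on a complete algebra $\BB$.
Constant sequences show that $\rho$ is one-to-one, so we treat $\BB$ as a
subspace of $\can$. Let $\bP$ consist of the countable compact sets
$K\subseteq\BB\setminus\{{\bf 1}\}$ with $\bigwedge K\ne{\bf 0}$, ordered by
inclusion. The map $K\mapsto\bigwedge K$ shows that $\bP$ is equivalent to
$\BB$. The union of two compatible conditions is their least upper bound.

For $K\in\bP$ there is $m$ such that every countable compact $L\subseteq\BB$
with $L\rest m\subseteq K\rest m$ has a nonzero meet. Otherwise choose
counterexamples $L_m$. The set $K\cup\bigcup_mL_m$ is countable and compact, so
a generic filter including $K$ includes a relative neighbourhood of $K$. It
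therefore includes some $L_m$, which is impossible. Let $m(K)$ be the least such
$m$, and define
\[K\,E_n\,K'\iff m(K)=m(K')\ \text{ and }\ K\rest(m(K)+n)=K'\rest(m(K)+n).\]
Any countable compact $L\subseteq\BB\setminus\{{\bf 1}\}$ with
$L\rest m(K)=K\rest m(K)$ is a condition with $m(L)=m(K)$. Hence the classes are
closed under finite unions. In (s1) the set $\bigcup_{n\le i\le\omega}K_i$ is
compact, and it is the required bound. For (s2), given $K\subseteq K'$, take
$k=m(K')+n$: if $L\,E_k\,K$ then $(L\cup K')\,E_n\,K'$.

Thus $\bP$ carries a model of sweetness with $\cD=\bP$, and compatible
conditions have least upper bounds. By \cite[Proposition 4.2.2]{RoSh:672} every
such forcing carries a model of iterable sweetness.
\end{proof}

Next we put topological sweetness in a Boolean form.

\begin{definition}
Let $\BB$ be a complete Boolean algebra. Let $\cU$ be a countable family of
$\sqsubseteq$--upward closed subsets of $\BB^+=\BB\setminus\{{\bf 0}\}$, closed
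under finite intersections, with $\BB^+\in\cU$. We write $b_n\Rightarrow b$ for
convergence in the topology generated by $\cU$. We call $\cU$ {\em a sweet
family\/} if
\begin{enumerate}
\item[$(*)$] whenever $b_n\Rightarrow b$, $c\sqsubseteq b$ and $c\in U\in\cU$,
there is an infinite $X\subseteq\omega$ with
$c\wedge\bigwedge_{n\in X}b_n\in U$.
\end{enumerate}
{\em The gauge of $\cU$\/} records which members of $\cU$ contain a given
element.
\end{definition}

The trace of a sweet family on a complete subalgebra is plainly a sweet family.

\begin{lemma}
\label{family}
If\/ $\bP$ is topologically sweet, then $\RO(\bP)$ has a sweet family. Every
sweet family $\cU$ on an algebra $\BB$ has the following properties.
\begin{enumerate}
\item The operation $\wedge$ is continuous in the topology generated by $\cU$.
\item If $b_n\Rightarrow b$, then $b\sqsubseteq\liminf_{n\in X}b_n$ for some
infinite $X$. In particular $\BB$ is subsequentially sweet.
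\item If $e_y\in\BB^+$ for $y\in\can$, and $\alpha<\omega_1$, then there is a
countable $Y\subseteq\can$ with $Y^{(\alpha)}\neq\emptyset$ and
$\bigwedge_{y\in Y}e_y\ne{\bf 0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a basic open set $W\subseteq\bP$ put
$U_W=\{b:(\exists p\in W)(p\sqsubseteq b)\}$. Let $\cU$ consist of $\RO(\bP)^+$
and the finite intersections of these sets. Suppose $b_n\Rightarrow b$,
$c\sqsubseteq b$, and $p\in W$ satisfies $p\sqsubseteq c$. Since $b\in U_{W'}$
for every basic $W'\ni p$, we can choose, for large $n$, conditions
$p_n\sqsubseteq b_n$ converging to $p$. Some $r\in W$ bounds $p$ and the $p_n$
for $n$ in an infinite set $X$. Then $c\wedge\bigwedge_{n\in X}b_n\in U_W$.
Thinning out $X$ finitely many times gives $(*)$.

(1) Let $a_n\Rightarrow a$, $b_n\Rightarrow b$ and $a\wedge b\in U$. Two
applications of $(*)$ show that every infinite set of indices contains an $n$
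with $a_n\wedge b_n\in U$. So $a_n\wedge b_n\Rightarrow a\wedge b$, and the
topology is second countable.

(2) As in \ref{basic}(1), $(*)$ implies the ccc. If
$b\not\sqsubseteq\liminf_{n\in X}b_n$, apply $(*)$ to the difference. We get an
infinite $X'\subseteq X$ for which $b\wedge\liminf_{n\in X'}b_n$ is strictly
larger. Repeat this, taking pseudo-intersections at limit stages. By the ccc the
process stops at a countable stage.

(3) Discard countably many $y$, so that each remaining $y$ is a limit of
remaining points $y_n\ne y$ with $e_{y_n}\Rightarrow e_y$. We prove by induction
on $\alpha$ that for each remaining $y$ and each $U\in\cU$ containing $e_y$
there is a countable $Y$ with $y\in Y^{(\alpha)}$ and
$\bigwedge_{x\in Y}e_x\in U$. For $\alpha=0$ take $Y=\{y\}$.

For $\alpha>0$ choose $\alpha_n<\alpha$ such that each $\beta<\alpha$ is at most
$\alpha_n$ for almost all $n$. Let $\langle V_n:n<\omega\rangle$ be a decreasing
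basis at $e_y$, and pick remaining points $y_n\to y$, $y_n\neq y$, with
$e_{y_n}\in V_n$. The inductive hypothesis gives sets $Y_n$ with
$y_n\in Y_n^{(\alpha_n)}$ and $c_n=\bigwedge_{x\in Y_n}e_x\in V_n$. Then
$c_n\Rightarrow e_y$. Take $X$ from $(*)$ and let
$Y=\{y\}\cup\bigcup_{n\in X}Y_n$.
\end{proof}

\subsection{An example}

\begin{definition}
\label{finrank}
The forcing notion $\bF$ is defined as follows (a weakest element is adjoined).

\noindent{\bf A condition} is a pair $(N,K)$, where $N<\omega$ and
$K\subseteq\can$ is a nonempty compact set with $K^{(k)}=\emptyset$ for some
$k<\omega$.

\noindent{\bf The order:} $(N,K)\le(N',K')$ if and only if $N\le N'$,
$K\subseteq K'$ and $K'\rest N=K\rest N$.

\noindent We let $\dot S$ name the generic tree
$\bigcup\{K\rest N:(N,K)\in\Gamma\}$.
\end{definition}

For $x\in\can\cap\bV$, the condition $(N,K)$ forces $x\in[\dot S]$ if and only
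if $x\in K$.

\begin{proposition}
\label{strict}
The forcing notion $\bF$ is Borel and sequentially sweet, but it is not
topologically sweet.
\end{proposition}

\begin{proof}
The derivative is a Borel operation on compact sets. For $N\le N'$, the
conditions $(N,K)$ and $(N',K')$ are compatible if and only if
$K'\rest N=K\rest N$ and $K\rest N'\subseteq K'\rest N'$. So $\bF$ is Borel.

Let the gauge of $(N,K)$ record $N$, the least $k$ with $K^{(k)}=\emptyset$, and
all the sets $K\rest m$. Suppose the gauges of $(N_n,K_n)$ converge to that of
$(N,K)$, and let $(N',K')\ge(N,K)$. There is $n_0$ such that for $n\ge n_0$ we
have $N_n=N$, $K_n^{(k)}=\emptyset$ and $K_n\rest N'=K\rest N'$. The set
$L=K'\cup\bigcup_{n\ge n_0}K_n$ is compact, and outside $K'$ it is locally a
finite union of sets $K_n$. Hence $L^{(k)}\subseteq K'$ and $L$ has finite rank.
So $(N',L)$ is a condition extending $(N',K')$ and all $(N_n,K_n)$, $n\geq n_0$.

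If $\bF$ were topologically sweet, we could apply \ref{family}(3) to
$e_y=(0,\{y\})$ and $\alpha=\omega$. Some condition $(N,K)$ would force
$Y\subseteq[\dot S]$, where $Y^{(\omega)}\ne\emptyset$. But then $Y\subseteq K$,
a contradiction.
\end{proof}

\begin{conclusion}
\begin{enumerate}
\item Theorem A follows from \ref{basic}, \ref{compose}, \ref{same},
\ref{family}(2) and \ref{strict}. Since $\UM$ is sequentially sweet, the two new
properties meet all the requirements of \cite[Problem 5.3]{RoSh:672}.
\item The Borel ccc forcing $\bC\times\bF$ adds a Cohen real and is not
topologically sweet, yet every amalgamation of two copies of it is ccc. In
particular it is not weakly sour over Cohen. This answers
\cite[Problem 5.6(2)]{RoSh:672} in the negative.
\end{enumerate}
\end{conclusion}

\section{Tasting with a Hechler real}

\subsection{The converse of the composition theorem}

\begin{theorem}
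\label{converse}
If\/ $\bQ$ is Souslin ccc and $\bD*\dbQ$ is topologically sweet, then $\bQ$ is
compactly sweet.
\end{theorem}

\begin{proof}
Fix a sweet family on $\RO(\bD*\dbQ)$, and let $\cU=\{U_i:i<\omega\}$ be its
trace on $\BB=\RO(\bQ)$. We show that the gauge of $\cU$ is compactly sweet. Let
$g:K\to\BB$ be a test, $o\in K$ and ${\bf 0}\ne c\sqsubseteq g(o)$. Put
$f(t)=c\wedge g(t)$. By \ref{family}(1), $f$ is continuous for the topology
generated by $\cU$. Call $X\subseteq K$ {\em good\/} if
$\bigwedge f[X]\ne{\bf 0}$. It suffices to find a good neighbourhood of $o$, and
we may assume that $o$ is not isolated.

Subsets of good sets are good. Represent the complement of each $f(t)$ by a
countable antichain $A_t\subseteq\bQ$. Then $X$ is good if and only if some
condition is incompatible with all members of $\bigcup_{t\in X}A_t$. So goodness
is $\Sigma^1_1$, and by (F3) the same formula defines it in forcing extensions.

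We arrange a neighbourhood of $o$ as a tree. Let $\rk(t)$ be the
Cantor--Bendixson rank of $t$ in $K$, and put $\alpha=\rk(o)$. Take a clopen set
$T$ in which $o$ is the unique point of maximal rank. Partition
$T\setminus\{o\}$ into clopen sets converging to $o$, each having a unique point
of maximal rank. Declare these points to be the immediate successors of $o$, and
repeat the procedure inside each piece. This makes $T$ a tree with root $o$ in
which $\rk$ decreases along branches. The {\em cone\/} of a node $t$, consisting
of $t$ and its descendants, is clopen. Every neighbourhood of $t$ includes the
cones of all but finitely many immediate successors of $t$.

For $Z\subseteq T\setminus\{o\}$ let $T(Z)$ be the set of all $t\in T$ such that
the path from $o$ to $t$ lies in $Z\cup\{o\}$. If $Z$ is cofinite, then $T(Z)$
is a neighbourhood of $o$. We will show first that $T(Z)$ is good for
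non-meagerly many $Z$, and then that it is good for some cofinite $Z$. The
assumption on $\bD*\dbQ$ is used through the following claim.

\begin{claim}
\label{transfer}
Let $\Omega$ be a countable product of finite discrete spaces. Let
$X:\Omega\to\mathcal P(T)$ be continuous, with $X(\sigma)$ good for comeagerly
many $\sigma$. For $y\in\can$ let $\dot\sigma_y$ be a $\bD$--name for a point of
$\Omega$ which is Cohen over $\bV$. Then there are a countable set
$Y\subseteq\can$ in $\bV$ with $Y^{(\alpha)}\ne\emptyset$, and a Hechler
condition forcing that $\bigcup_{y\in Y}X(\dot\sigma_y)$ is good.
\end{claim}

\begin{proof}[Proof of the claim]
Fix a dense $G_\delta$ set on which all values of $X$ are good. This is a
$\Pi^1_2$ property of the set, so it persists to $\bV^\bD$. Hence each
$X(\dot\sigma_y)$ is forced to be good, and
$e_y=\lbv f[X(\dot\sigma_y)]\subseteq\Gamma\rbv$ is a nonzero element of
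$\RO(\bD*\dbQ)$. Apply \ref{family}(3) in this algebra, and take the first
coordinate of a condition lying $\sqsubseteq$--below $\bigwedge_{y\in Y}e_y$.
\end{proof}

\begin{claim}
\label{generic}
The set of all $Z$ such that $T(Z)$ is good is not meager.
\end{claim}

\begin{proof}[Proof of the claim]
Assume that it is meager. This set is closed under subsets, so (F1) gives
pairwise disjoint nonempty finite sets $F_k\subseteq T\setminus\{o\}$ such that,
writing $T_A=T(\bigcup_{k\in A}F_k)$,
\begin{enumerate}
\item[$(\boxtimes)$] $T_A$ is not good for any infinite $A\subseteq\omega$.
\end{enumerate}
This $\Pi^1_1$ statement persists to forcing extensions, and it remains true if
we pass to a subsequence of the $F_k$.

\smallskip\noindent{\sc Step 1:} {\em Thinning out the sets $F_k$.}
We choose a subsequence recursively and renumber it. Put
$G_k=\{o\}\cup F_0\cup\dots\cup F_{k-1}$ and $R_k=F_k\cap T_{\{0,\dots,k\}}$.
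For $s\in R_k$ let $a(s)$ be the last ancestor of $s$ that lies in $G_k$. We
demand that $F_k$ contain no ancestor of a member of $G_k$, and that
\begin{enumerate}
\item[$(\dagger)$] if $S\subseteq G_k$, $s\in R_k$, $a(s)\in S$, $i\le k$ and
$\bigwedge f[S]\in U_i$, then $\bigwedge f[S\cup\{s\}]\in U_i$.
\end{enumerate}
All but finitely many candidates for $F_k$ meet these demands. Indeed, given $S$
and $i$ with $\bigwedge f[S]\in U_i$, the set
$\{t:f(t)\wedge\bigwedge f[S]\in U_i\}$ is open and includes $S$. So it includes
the cones of all but finitely many immediate successors of members of $S$. And
each $s\in R_k$ lies in the cone of an immediate successor of $a(s)$ that
belongs to $F_k$.

By the first demand, a node $s\ne o$ is in $T_A$ if and only if $s\in R_k$ for
some $k\in A$ and $a(s)\in T_A$.

Let $\Omega=\prod_k(R_k\cup\{o\})$. For $\sigma\in\Omega$, $p\in T$ and
$J\subseteq\omega$, let $X(\sigma,p,J)$ be the smallest set which contains $p$,
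and contains $\sigma(k)$ whenever $k\in J$, $\sigma(k)\ne o$ and it contains
$a(\sigma(k))$.

\smallskip\noindent{\sc Step 2:} {\em $X(\sigma,o,\omega)$ is good for
non-meagerly many $\sigma$.}
Fix $\sigma\in\Omega$ and a partition $\langle I_l:l<\omega\rangle$ of $\omega$
into consecutive finite intervals. Write
$X(p,L)=X(\sigma,p,\bigcup_{l\in L}I_l)$. We prove, by induction on $\rk(p)$:
\begin{enumerate}
\item[$(\oplus)$] if $f(p)\in U\in\cU$, then every infinite $L\subseteq\omega$
has an infinite subset $L'$ with $\bigwedge f[X(p,L')]\in U$.
\end{enumerate}
The finite set $S_l=X(p,\{l\})$ is obtained from $\{p\}$ by adding at most one
node for each $k\in I_l$, in increasing order of $k$. So $(\dagger)$ gives
$m_l\Rightarrow f(p)$, where $m_l=\bigwedge f[S_l]$. For $M\subseteq\omega$ put
\[e_l(M)=f(p)\wedge\bigwedge_{s\in S_l\setminus\{p\}}\bigwedge f[X(s,M)].\]
The nodes $s$ here have smaller rank than $p$, and shrinking $M$ only increases
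the meets. By the inductive hypothesis and the continuity of finite meets, every
infinite set has an infinite subset $M$ such that $e_l(M)$ belongs to each
$U_i$, $i\le l$, that contains $m_l$.

Choose $l_0<l_1<\dots$ in $L$ and infinite sets
$L\supseteq M_0\supseteq M_1\supseteq\dots$ such that $M_n$ has this property
for $l_n$, and $l_{n+1}\in M_n$. Then $e_{l_n}(M_n)\Rightarrow f(p)$. By $(*)$
there is an infinite $H$ with
\[f(p)\wedge\bigwedge_{n\in H}e_{l_n}(M_n)\in U.\]
Let $L'=\{l_n:n\in H\}$. A node $t\ne p$ of $X(p,L')$ is reached from $p$ by a
chain of nodes $\sigma(k)$ with increasing indices $k$. Suppose the first index
is in $I_{l_n}$, and let $s$ be the last node of the chain with index in that
interval. Then $s\in S_{l_n}\setminus\{p\}$ and $t\in X(s,M_n)$. So the
displayed element lies below $\bigwedge f[X(p,L')]$, which proves $(\oplus)$.

Apply $(\oplus)$ to $p=o$ and $U=\BB^+$. Let $\sigma'$ agree with $\sigma$ on
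the intervals $I_l$, $l\in L'$, and be $o$ elsewhere. Then
$X(\sigma',o,\omega)$ is good. As $\sigma$ and the partition were arbitrary,
(F1) completes this step.

\smallskip\noindent{\sc Step 3:} {\em The contradiction.}
The set found in Step 2 is analytic, hence comeager in a basic open set, which
depends on the first $N$ coordinates, say. Therefore
$X(\sigma)=X(\sigma,o,\omega\setminus N)$ is good for comeagerly many $\sigma$.

For each $k$ there are countably many continuous functions from $\can$ to
$R_k\cup\{o\}$. Hechler forcing adds a sequence $\langle h_k:k<\omega\rangle$ of
such functions which is Cohen over $\bV$. For $y\in\can\cap\bV$ the point
$\sigma_y=\langle h_k(y):k<\omega\rangle$ is then Cohen over $\bV$. Take $Y$
from \ref{transfer}, and a Hechler extension in which
$\bigcup_{y\in Y}X(\sigma_y)$ is good.

Call a finite set $A\subseteq\omega\setminus N$, together with points
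$y_s\in Y^{(\rk(s))}$ for $s\in T_A$, {\em a cover\/} if $s\in X(\sigma_{y_s})$
for all $s\in T_A$. Whether this holds depends only on the $h_k$ with
$k\le\max A$. There is a cover with $A=\emptyset$.

Suppose we are given a cover, a number $k\ge N$ above $A$, and the functions
$h_0,\dots,h_{k-1}$. For each $s\in R_k$ with $a(s)\in T_A$, the point
$y_{a(s)}$ is a limit point of $Y^{(\rk(s))}$. So we can choose pairwise
distinct points $y_s\in Y^{(\rk(s))}$ with $h_i(y_s)=h_i(y_{a(s)})$ for all
$i<k$. Any $h_k$ satisfying $h_k(y_s)=s$ for these $s$ extends the cover to
$A\cup\{k\}$.

By genericity, every cover therefore has a proper extension. We obtain an
infinite $A$ with $T_A\subseteq\bigcup_{y\in Y}X(\sigma_y)$, contradicting
$(\boxtimes)$.
\end{proof}

\begin{claim}
There is a cofinite $Z$ such that $T(Z)$ is good.
\end{claim}

\begin{proof}[Proof of the claim]
The set in \ref{generic} is analytic, so it is comeager in a basic open set.
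Hence there is a finite $F$ such that $T(Z\setminus F)$ is good for comeagerly
many $Z$. Enumerate $T\setminus\{o\}$ as $\langle t_j:j<\omega\rangle$, listing
ancestors before their descendants. Enumerate $2^{<\omega}$ as
$\langle w_n:n<\omega\rangle$ with nondecreasing lengths. For the Hechler real
$d$ and $y\in\can\cap\bV$ put
\[Z_y=\{t_j:w_{d(j)}\not\subseteq y\}.\]
There are arbitrarily large $n$ with $w_n\subseteq y$, and arbitrarily large $n$
with $w_n\not\subseteq y$. So $Z_y$ is Cohen over $\bV$. Take $Y$ from
\ref{transfer}, and an extension $\bV[d]$ in which
$\bigcup_{y\in Y}T(Z_y\setminus F)$ is good.

Working in $\bV$, choose integers $0=n_{-1}<n_0<n_1<\dots$ and finite nonempty
sets $Y_t\subseteq Y^{(\rk(t))}$ for $t\in T$. Start with a singleton $Y_o$. If
$p$ is the immediate predecessor of $t_j$, then for each $y\in Y_p$ put into
$Y_{t_j}$ two distinct points of $Y^{(\rk(t_j))}$ extending $y\rest n_{j-1}$.
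Take $n_j$ so large that the two points of each such pair differ below $n_j$.

Since $d$ is dominating, the set
$Z=\{t_j:\lh(w_{d(j)})\ge n_j\}\setminus F$ is cofinite. We claim that for each
$t\in T(Z)$ there is $y\in Y_t$ such that $y\rest n_i\not\subseteq w_{d(i)}$ for
all nodes $t_i$ on the path from $o$ to $t$. Argue by induction along the path.
If $y$ works for the predecessor of $t_j$, then both points chosen for $y$ still
satisfy the earlier demands, and at least one of them satisfies the demand for
$j$.

For such a $y$ we have $t\in T(Z_y\setminus F)$. Thus $T(Z)$ is good in
$\bV[d]$. As $Z$ is cofinite, it belongs to $\bV$, and $T(Z)$ is good in $\bV$
by absoluteness.
\end{proof}

The last claim provides a good neighbourhood of $o$.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem B]
The first assertion follows from \ref{same} and \ref{compose}(2), and the second
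from \ref{same} and \ref{converse}. The latter gives (c)$\Rightarrow$(a). The
implication (a)$\Rightarrow$(b) follows from \ref{same} and (RS), and (c) is an
instance of (b).
\end{proof}

\begin{conclusion}
If $\bQ$ is Souslin ccc and $\RO(\bQ)$ is not $\sigma$--centered, then
$\bD*\dbQ$ is not topologically sweet (remember \ref{basic}(1)).
\end{conclusion}

\section{Where the sourness begins}

\subsection{Amalgamations without the ccc}
The following is Theorem C. Its forcing $\bP$ is sequentially sweet by
\ref{compose}, \ref{same} and \ref{strict}.

\begin{theorem}
\label{sour}
Let $\bP=\bC*\dot{\UM}*\dot\bF$. Suppose that $\bQ$ is Souslin ccc and
topologically sweet, but not sequentially sweet. Then there are two complete
embeddings of the Cohen algebra into $\RO(\bP*\dbQ)$ over which the amalgamation
fails the ccc.
\end{theorem}

\begin{proof}
Let $\cU$ be a sweet family on $\RO(\bQ)$. Its gauge is not sequentially sweet,
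so there are $b_n\Rightarrow b$ and a nonzero $c\sqsubseteq b$ disjoint from
$\liminf_nb_n$. Replacing $b_n$ by $c\wedge b_n$, we may assume that
$b_n\Rightarrow c$. The family
\[\cI=\{X\subseteq\omega:c\sqsubseteq\liminf_{n\in X}b_n\}\]
is a proper ideal containing the finite sets.

\begin{claim}
\label{ideal}
There is a partition $\langle H_j:j<\omega\rangle$ of $\omega$ into finite
intervals such that, in every forcing extension:
\begin{enumerate}
\item[$(\alpha)$] if $|X\cap H_j|\le j$ for all $j$, then $X\in\cI$;
\item[$(\beta)$] if $X$ includes infinitely many $H_j$, then $X\notin\cI$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
We have $X\in\cI$ if and only if there is a countable maximal antichain each
member of which is disjoint from $c$ or lies below
$\bigwedge_{n\in X\setminus N}b_n$ for some $N$. We have $X\notin\cI$ if and
only if there are a condition $q\sqsubseteq c$ and countable sets $A_N$,
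predense above $q$, such that each member of $A_N$ is disjoint from some $b_n$
with $n\in X\setminus N$. Represent $c$, the $b_n$ and their complements by
countable antichains. Then both formulas are $\Sigma^1_2$, and they are
complementary in all forcing extensions.

By Solovay's argument, $\cI$ has the Baire property. Indeed, let $M$ be the
transitive collapse of a suitable countable elementary submodel. If $X$ is Cohen
over $M$, then one of the two formulas holds in $M[X]$, and hence in $\bV$. So
on a comeager set membership in $\cI$ is decided by Cohen conditions. The same
applies to restrictions of $\cI$. Moreover, $(\alpha)$ and $(\beta)$ are
$\Pi^1_2$ statements, so it suffices to arrange them in $\bV$.

Using \ref{family}(1), choose a decreasing basis $\langle V_i:i<\omega\rangle$
at $c$ such that the meet of any two members of $V_{i+1}$ is in $V_i$. A finite
meet whose factors come from distinct sets $V_{i'}$, $i'>i$, then belongs to
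$V_i$. By (F2) we can choose the intervals $H_j$ so that $(\beta)$ holds and
$b_n\in V_{j^2}$ whenever $n\in H_j$, $j\ge1$.

Let $X$ be as in $(\alpha)$. The members of $X\cap H_j$ can be assigned distinct
indices in the interval $((j-1)^2,j^2]$. Hence
$\bigwedge_{n\in x}b_n\in V_{j^2}$ for every finite $x\subseteq X$ lying above
$H_j$. If $X\notin\cI$, then (F2) partitions $X$ into finite sets $x_k$ such
that no union of infinitely many of them is in $\cI$. But
$\bigwedge_{n\in x_k}b_n\Rightarrow c$, contradicting \ref{family}(2).
\end{proof}

The forcing $\UM$ makes the union of all ground model meager sets meager
\cite{Sh:176}. By (F1), in $\bV^{\bC*\dot\UM}$ there are $u\in\can$ and a
partition of $\omega$ into finite intervals such that any real agreeing with $u$
on infinitely many of them is Cohen over $\bV$. By absoluteness this also
applies to reals from further extensions.

{\em A guess\/} is a pair $(J,\pi)$, where $J=[a,a')$ is one of these intervals
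and $\pi:2^a\to2^{a'}$. A real $x$ {\em obeys\/} the guess if
$x\rest a'=\pi(x\rest a)$. Two reals obeying the guess cannot have their first
difference in $J$.

\begin{claim}
\label{guess}
In $\bV^\bP$ there are an infinite $A\subseteq\omega$ and guesses $(J_n,\pi_n)$
for $n\in H=\bigcup_{j\in A}H_j$, with distinct $J_n$, such that for each
$j\in A$ every branch of the generic tree $S$ of\/ $\bF$ disobeys at most $j$ of
the guesses indexed by $H_j$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $(N,K)\in\bF$ with $K^{(k)}=\emptyset$, let $j\ge k$, and let $\ell\geq N$
be arbitrarily large. For $v\in K\rest\ell$, call the finitely many points of
maximal rank in $K\cap[v]$ the {\em leaders\/} of $v$. Choose an interval
$J=[a,a')$ of the partition with $a\ge\ell$ so large that all the leaders have
distinct restrictions to $a$. Choose $\pi$ so that they all obey $(J,\pi)$.

If $x\in K$ disobeys this guess, then $[x\rest a']$ contains no leader of
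$x\rest\ell$. So the maximal rank in $K\cap[x\rest a']$ is smaller than that in
$K\cap[x\rest\ell]$. Repeat the construction with $a'$ in place of $\ell$ until
we have $|H_j|$ guesses. Each $x\in K$ disobeys fewer than $k$ of them. If $N'$
lies above their intervals, then $(N',K)$ forces the same for all branches of
$S$. The claim follows by density.
\end{proof}

In $\bV^{\bP*\dbQ}$ let $Z=\{n\in H:b_n\notin\Gamma\}$, and let $g$ be the Cohen
real added by the first iterand. Define $\tau\in\can$ as follows.
\begin{itemize}
\item If $g(0)=1$, then $\tau(i)=g(i+1)$ for all $i$.
\item If $g(0)=0$ and $Z$ is finite, then $\tau=u$.
\item If $g(0)=0$ and $Z$ is infinite, then $\tau$ agrees with $u$ on
$\bigcup_{n\in Z}J_n$ and is $0$ elsewhere.
\end{itemize}
In each case $\tau$ is Cohen over $\bV$. By the first clause,
$\lbv w\subseteq\dot\tau\rbv\ne{\bf 0}$ for all $w\in2^{<\omega}$. So $\dot\tau$
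determines a complete embedding of the Cohen algebra.

Fix $x\in\can\cap\bV$. Some condition of $\bP$ forces that $g(0)=0$ and
$x\in[S]$. Work in an extension by a generic filter containing it. By
\ref{ideal}$(\beta)$, some nonzero element below $c$ forces that $Z$ is
infinite. By \ref{ideal}$(\alpha)$ and \ref{guess}, $c$ forces that $x$ disobeys
only finitely many guesses indexed by $Z$. Consequently there are
$e_x\in\bP*\dbQ$ and $M_x<\omega$ such that $e_x$ forces:
\begin{quote}
$g(0)=0$, the set $Z$ is infinite, and $x$ obeys $(J_n,\pi_n)$ for every
$n\in Z$ with $J_n\not\subseteq M_x$.
\end{quote}
Since $\dot\tau$ names a Cohen real, there is also $w_x\in2^{<\omega}$ such that
$e_x$ is compatible with $\lbv w\subseteq\dot\tau\rbv$ for all
$w\supseteq w_x$.

Choose an uncountable $Y\subseteq\can$ and $M<\omega$ such that $w_x$ and
$x\rest M$ are constant on $Y$, and $M_x,\lh(w_x)\le M$ for $x\in Y$. Let
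$\dot\tau_0=\dot\tau$. Let $\dot\tau_1$ agree with $\dot\tau$ below $M$ and with
$1-\dot\tau$ from $M$ on. Form the amalgamation over the embeddings determined
by $\dot\tau_0$ and $\dot\tau_1$. For $x\in Y$ the pair $(e_x,e_x)$ belongs to
it, as witnessed by $w_x$.

Let $x,y\in Y$ be distinct, and let $i\ge M$ be their first difference. Any
common extension of $e_x$ and $e_y$ forces $i\notin\bigcup_{n\in Z}J_n$. It
therefore forces $\dot\tau_0(i)=0$ and $\dot\tau_1(i)=1$. The amalgamation
identifies $\dot\tau_0$ with $\dot\tau_1$, so $(e_x,e_x)$ and $(e_y,e_y)$ are
incompatible in it. We have found an uncountable antichain.
\end{proof}

\subsection{Conclusions}

\begin{conclusion}
Let $\bQ$ be Souslin ccc and topologically sweet in all forcing extensions. By
\ref{compose} and \ref{sour}, the following are equivalent:
\begin{enumerate}
\item[(a)] in every forcing extension, $\bQ$ is sequentially sweet;
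\item[(b)] in every forcing extension, $\bP*\dbQ$ is subsequentially sweet for
all subsequentially sweet $\bP$;
\item[(c)] in every forcing extension, if $\bP$ is sequentially sweet then all
amalgamations of two copies of $\bP*\dbQ$ are ccc.
\end{enumerate}
\end{conclusion}

\begin{conclusion}
The random real forcing is topologically sweet (use the metric
$\mu(a\triangle b)$), and it is not $\sigma$--centered. So \ref{sour} applies to
it. Thus no class of ccc forcing notions containing the sequentially sweet ones
is closed both under amalgamations over the Cohen algebra and under compositions
with the random real forcing.
\end{conclusion}

\section{Epilogue}
Theorem \ref{converse} concerns a single universe. In the opposite direction,
(RS) needs the second iterand to be sweet in $\bV^\bP$, and this is why the
equivalence in Theorem B quantifies over forcing extensions. We do not know
whether that quantifier can be removed.

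\begin{problem}
Does a sweet Souslin ccc forcing notion remain sweet in all forcing extensions?
\end{problem}

Theorem B applies to every Souslin ccc forcing notion, whereas Theorem C assumes
topological sweetness. The assumption was used only to obtain the sequence in
\ref{ideal}.

\begin{problem}
Does Theorem C hold for all Souslin ccc forcing notions that are not
sequentially sweet?
\end{problem}

\end{document}
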